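# New limits on an R-parity violating model of neutrino mass from displaced vertices at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

In R-parity violating models of neutrino mass the lighter top squark can have comparable branching ratios into $b\,l^+$ and $c\,\tilde\chi^0_1$. Datta and Poddar estimated the smallest product $P$ of these branching ratios observable at the Tevatron. We derive limits on $P$ from LHC data, using the fact that a light $\tilde\chi^0_1$ typically decays at a displaced vertex in these models. We obtain closed-form, leading order lower bounds on the rate of top squark pairs passing the missing momentum cuts of the ATLAS and CMS vertex searches. The bounds need no parton densities and do not depend on the neutralino mass or couplings. One detector efficiency $\eta$ remains, which we do not compute. For $\eta=5\%$ and $m_{\tilde t_1}=180$ GeV, the 95% CL limits on $P$ are 0.0055 for electrons and 0.0023 for muons. We also find ${\rm BR}(\tilde t_1\to c\tilde\chi^0_1)<0.053$ however small $P$ is, which strengthens any limit on $P$ from dilepton searches by a factor of 19. Limits are given up to $m_{\tilde t_1}=500$ GeV. Both Tevatron benchmark models are excluded if $\eta$ exceeds 0.7%.

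PACS no: 11.30.Pb, 13.85.Rm, 14.60.Pq, 14.80.Ly

## 1 Introduction

Supersymmetry with R-parity violation (RPV) can generate neutrino masses through couplings that are testable at colliders [1]. An economical model [2] adds to the superpotential

$$W_{\rm RPV}=\mu_iL_iH_u+\lambda'_{i33}L_iQ_3D^c_3 .\tag{1}$$

The oscillation data then call for $\lambda'_{i33}\sim10^{-4}$.

Suppose that the neutralino $\chi\equiv\tilde\chi^0_1$ is the lightest supersymmetric particle (LSP), and that the lighter top squark lies slightly above it. The RPV decay of $\tilde t_1$ then competes with a loop induced decay and a four body decay [3]:

$$\tilde t_1\to b\,l_i^+,\qquad \tilde t_1\to c\chi,\qquad \tilde t_1\to b\chi f\bar f' .\tag{2}$$

A light LSP decays mainly through

$$\chi\to\nu_i\,b\bar b .\tag{3}$$

We write $B_e$, $B_\mu$ and $B_c$ for the branching ratios (BRs) into $be$, $b\mu$ and $c\chi$, and define

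$$P_e=B_eB_c,\qquad P_\mu=B_\mu B_c,\qquad P=P_e+P_\mu=B_lB_c .\tag{4}$$

If the LSP has other decay modes, $B_c$ is understood to include the BR of Eq. 3.

Datta and Poddar [4] proposed a search for pairs in which one top squark decays into $bl$ and the other into $c\chi$. They estimated a $5\sigma$ Tevatron reach of $P_{min}=0.037$ at $m_{\tilde t_1}=180$ GeV, and presented two benchmark models in which most solutions exceed their threshold. The later LHC projections for this model [5, 6] concern events with two RPV decays. So does the ATLAS search [7], which excludes masses up to 1.9 TeV for $B_e=1$ and 1.8 TeV for $B_\mu=1$.

To our knowledge no limit on $P$ has been extracted from data. The best available bound is the indirect one, $P\le B_l(1-B_l)$, with $B_l$ limited by dilepton searches. It places no restriction on the region $B_l\ll B_c$ for which the signal was designed.

The selection in [4] makes no use of the LSP lifetime. It has long been known that RPV couplings of the size required by neutrino masses lead to displaced LSP decays [8], and vertex searches have been recast by simulation for other supersymmetric models [9]. Two searches for a displaced vertex with missing momentum now cover the full Run 2 data [10, 11]. Neither has been interpreted in the present model.

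In this paper we derive limits on $P_e$, $P_\mu$ and $B_c$ from these two searches. The calculation is analytic, at leading order and parton level. Its main ingredient is an inequality that bounds the high momentum tail of a light top squark by the total cross section of a heavier one. The limits apply to the product of a BR and a detector efficiency $\eta$. Numerical limits on the BRs themselves are conditional on $\eta$, and we state the smallest value needed for each conclusion.

Section 2 contains the model independent limits. In Section 3 we compute the LSP lifetime and apply the limits to the benchmarks of [4]. Section 4 gives our conclusions.

## 2 The Signal and the SM Background

Both searches use ${\cal L}=137\ {\rm fb}^{-1}$ at 13 TeV, and neither finds a significant excess.

- **ATLAS [10]** requires $E_T^{\rm miss}\ge150$ GeV and a vertex at transverse distance $4<R<300$ mm. The trigger counts muons as missing and is fully efficient above 180 GeV. The two "fuzzy vertex" regions, designed for decays into $b$ quarks, contain $3+2$ events, with $0.8\pm0.5$ and $1.3\pm0.6$ expected.
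- **CMS [11]** requires $E_T^{\rm miss}>200$ GeV, with muons counted as missing, and a vertex with at least five tracks inside the beam pipe, $R<20$ mm. It observes 9 events, with about 5 expected.

We conservatively allow every observed event to be signal. The 95% CL Poisson limits are then $N_{95}=10.51$ for ATLAS and $15.71$ for CMS, whatever the Standard Model (SM) background.

### Event classes and cuts

Let $m\equiv m_{\tilde t_1}$. At leading order the two top squarks have opposite transverse momenta of size $p$, and a common transverse mass $m_T=\sqrt{m^2+p^2}$. We call one of them *tagged* and take the $x$ axis along its transverse momentum.

We call a decay chain *simple* if it contains at most one neutrino or muon at parton level, or if it is the $b\tau$ mode. Let $f$ be the total BR of simple chains. When Eq. 3 is the only LSP decay, all modes in Eq. 2 are simple except the leptonic four body decays. These make up about a third of the four body width when it is $W$ mediated, so that $f\ge2/3$.

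We use three classes of events:

| Class | Tagged squark | Tagged particle | Other squark | Search | $T$ (GeV) |
|---|---|---|---|---|---|
| $e$ | $c\chi$ | $\nu$ from Eq. 3 | $be$ | ATLAS | 180 |
| $0$ | $c\chi$ | $\nu$ from Eq. 3 | any simple chain | ATLAS | 180 |
| $\mu$ | $b\mu$ | muon | $c\chi$ | CMS | 200 |

The cuts are as follows.

1. $C_1$: $m_T<M_*\equiv(2/\sqrt3)$ TeV. This limits the boost of the LSP.
2. $C_2$: the tagged particle has $k_x>T$.
3. $C_3$: the $x$ component of the total missing momentum exceeds $T$. For ATLAS we require this both with and without the muons.

For each class, $\eta$ is the fraction of events passing $C_1$–$C_3$ that enter the experimental signal region.

### Production

Put $y=m^2/m_T^2$, and let $\Delta$ be the rapidity difference of the two squarks. The Born cross sections [12] can be written as

$$\frac{d\hat\sigma_{gg}}{d\hat t}=\frac{\pi\alpha_s^2}{96\hat s^2}\Big(7+9\tanh^2\frac\Delta2\Big)w(y),\qquad \frac{d\hat\sigma_{q\bar q}}{d\hat t}=\frac{4\pi\alpha_s^2m_T^2}{9\hat s^3}(1-y),\tag{5}$$

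where $w(y)=1-2y+2y^2$ and $\hat s=2m_T^2(1+\cosh\Delta)$.

The parton momentum fractions depend only on $m_T$ and the two rapidities. If the QCD scales are proportional to $m_T$, the mass therefore enters only through $y$. Integrating over the rapidities gives

$$\sigma(m)=\int_{m_T>m}\big[\,w(y)\,d\rho_g(m_T)+(1-y)\,d\rho_q(m_T)\,\big],\tag{6}$$

with positive measures $\rho_g$ and $\rho_q$ that are independent of $m$.

Let $\Sigma(M)$ be the part of $\sigma(m)$ with $m_T>M$, where $M\ge m$. We compare its integrand with that of $\sigma(M)$. For $m_T>M$ we have

$$w(y)\ge\omega(M)\equiv w\big(\min\{m^2/M^2,\tfrac12\}\big),\qquad w(M^2/m_T^2)\le1,\qquad 1-y\ge1-M^2/m_T^2 .$$

Since $\omega\le1$, it follows that

$$\Sigma(M)\ge\omega(M)\,\sigma(M).\tag{7}$$

For $m_T>M_*$, both kernels in Eq. 6 evaluated at a mass of 1 TeV are at least $1/4$. Those at mass $m$ are at most 1. Hence

$$\Sigma(M_*)\le4\,\sigma(1\ {\rm TeV}).\tag{8}$$

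Equations 7 and 8 hold for any parton densities.

### Decays

Consider a massless descendant of a top squark, with energy $Xm/2$ in the squark rest frame, so that $X\le1$. Because the squark is spinless, the direction of this particle is isotropic and independent of $X$, and the two squarks decay independently. After the boost, the momentum component along the squark's transverse momentum is uniform on $[-Xb,\,Xa]$, where

$$a=\frac{m_T+p}2,\qquad b=\frac{m_T-p}2,\qquad c\equiv\frac ba=\frac{m^2}{4a^2}\le1 .$$

For the tagged particle and any threshold $k>0$, this gives

$${\rm Prob}(k_x>k)=\frac{F(k/a)}{1+c},\qquad F(t)=\big\langle(1-t/X)_+\big\rangle ,\tag{9}$$

where $u_+=\max(u,0)$. The function $F$ is convex and decreasing, and it vanishes for $t\ge1$. For the muon $X=1$, so $F=(1-t)_+$.

For the neutrino, let $x$ be its energy in the LSP frame in units of $m_\chi/2$. The LSP is unpolarized after summing over $\tilde t_1$ and $\tilde t_1^*$. Therefore $X=xz$, with $z$ uniform on $[m_\chi^2/m^2,1]$ and independent of $x$.

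We neglect $m_b$ and treat Eq. 3 as a contact interaction, as is appropriate for sfermions well above the LSP mass. For arbitrary couplings the spectrum then has the Michel form [13]

$$\frac1\Gamma\frac{d\Gamma}{dx}=12x^2(1-x)+\frac{8\rho}3x^2(4x-3),\qquad 0\le\rho\le1 .$$

The second term adds $\frac83\rho\,x_0^3(1-x_0)\ge0$ to the probability that $x>x_0$. Lowering $m_\chi$ shifts $z$ downwards. Thus $F$ is smallest for $\rho=0$ and $m_\chi\to0$. Using

$$\int_s^1 12x^2(1-x)(1-s/x)\,dx=(1-s)^3(1+s)$$

with $s=t/z$, and integrating over $t<z<1$, we obtain

$$F(t)\ge G(t)\equiv1-\frac t3-t^3+\frac{t^4}3+2t\ln t .\tag{10}$$

We shall also need

$$G_2(t)\equiv\int_t^1G(s)\,ds=\frac3{20}-t+\frac23t^2+\frac{t^4}4-\frac{t^5}{15}-t^2\ln t .\tag{11}$$

### Acceptances

Set $t=T/a$. In class $e$ the other squark contributes no missing momentum, so Eq. 9 applies directly.

In the other two classes it may cancel part of the missing momentum. For a simple chain the amount cancelled is $X'\kappa$, with $0\le X'\le1$ and $\kappa$ uniform on $[-b,a]$. This includes the $b\tau$ mode, because the decay products of the $\tau$ are collinear with it. The condition $k_x>T+\kappa_+$ therefore guarantees both $C_2$ and $C_3$. Its probability is

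$$\frac b{m_T}\frac{F(t)}{1+c}+\int_0^a\frac{d\kappa}{m_T}\frac{F(t+\kappa/a)}{1+c}=\frac{cF(t)+F_2(t)}{(1+c)^2},\qquad F_2(t)=\int_t^1F(s)\,ds .\tag{12}$$

At fixed $m_T$, the acceptances of the three classes are consequently at least

$$A_e=\frac{G}{1+c},\qquad A_0=\frac{cG+G_2}{(1+c)^2},\qquad A_\mu=\frac{c(1-t)+\frac12(1-t)^2}{(1+c)^2},\tag{13}$$

each taken to be zero for $t\ge1$.

All three are nondecreasing in $m_T$ on the range allowed by $C_1$. This is evident for $A_e$. For the other two, note that $c\propto t^2$. The $t$ derivative of Eq. 12, multiplied by $(1+c)^3$, is

$$\frac{2c(1-c)}tF-(1+c)\big(F+c|F'|\big)-\frac{4c}tF_2 .$$

Convexity gives $F_2\ge F^2/(2|F'|)$, and hence $|F'|+4F_2/t\ge2F\sqrt{2/t}$. The expression above is therefore at most

$$F\Big[\frac{2c}t\big(1-c-\sqrt{2t}\big)-1\Big].$$

Cut $C_1$ implies $t>1/8$. The bracket is then at most $8c(1-2c)_+-1\le0$. Since $t$ falls as $m_T$ grows, the claim follows.

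Now choose a grid $m\le M_1<\dots<M_J<M_*$. On each interval, replace $A$ by its value at the lower end. Equations 7 and 8 then show that the cross section passing $C_1$–$C_3$, before BRs, is at least

$$\sigma_\alpha\equiv\sum_{j=1}^J\big[A_\alpha(M_j)-A_\alpha(M_{j-1})\big]\,\omega(M_j)\,\sigma(M_j)-4A_\alpha(M_J)\,\sigma(1\ {\rm TeV}).\tag{14}$$

Here $\alpha=e,0,\mu$, and $A_\alpha(M_0)\equiv0$.

Either squark can be the tagged one. No event is counted twice, because $C_3$ requires the missing momentum to point in opposite directions in the two cases. The expected signals are thus at least $2{\cal L}\eta P_e\sigma_e$, $2{\cal L}\eta B_cf\sigma_0$ and $2{\cal L}\eta P_\mu\sigma_\mu$. Requiring each to be below $N_{95}$ gives our main result:

$$\eta P_e<\frac{0.0384\ {\rm fb}}{\sigma_e},\qquad \eta P_\mu<\frac{0.0574\ {\rm fb}}{\sigma_\mu},\qquad \eta B_cf<\frac{0.0384\ {\rm fb}}{\sigma_0}.\tag{15}$$

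The right hand sides depend on $m$ alone. The muon limit used only $X'\le1$ on the LSP side. It therefore remains valid when the hadronic four body BR is added to $B_c$.

### Numerical limits

We insert the NNLO$_{\rm approx}$+NNLL cross sections [14], for which $\sigma(1\ {\rm TeV})=6.83$ fb. This is the usual approximation of combining leading order shapes with a common $K$ factor. A purely leading order normalization would weaken the limits by a factor of about 1.5.

Table 1 shows the evaluation of Eq. 14 for $m=180$ GeV. Table 2 gives the results for other masses, using the points of the same grid with $M_j\ge m$.

| $M_j$ (GeV) | $\sigma(M_j)$ (fb) | $\omega$ | $A_e$ | $A_0$ | $A_\mu$ |
|---|---|---|---|---|---|
| 250 | 24800 | 0.500 | 0.00022 | 0.00004 | 0.0083 |
| 300 | 10000 | 0.539 | 0.0060 | 0.00096 | 0.0506 |
| 350 | 4430 | 0.611 | 0.0208 | 0.00316 | 0.0893 |
| 400 | 2150 | 0.677 | 0.0417 | 0.00625 | 0.1236 |
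| 450 | 1110 | 0.731 | 0.0660 | 0.00984 | 0.1535 |
| 500 | 609 | 0.774 | 0.0917 | 0.0137 | 0.1794 |
| 550 | 347 | 0.809 | 0.118 | 0.0176 | 0.2021 |
| 600 | 205 | 0.836 | 0.143 | 0.0216 | 0.2219 |
| 700 | 78.3 | 0.877 | 0.192 | 0.0292 | 0.2550 |

*Table 1: Inputs to Eq. 14 for $m=180$ GeV. They give $\sigma_e=146$ fb, $\sigma_0=22$ fb and $\sigma_\mu=527$ fb.*

| $m$ (GeV) | $\sigma_e$ (fb) | $\sigma_\mu$ (fb) | $\sigma_0$ (fb) | $P_e<$ | $P_\mu<$ | $B_cf<$ |
|---|---|---|---|---|---|---|
| 130 | 210 | 740 | 27 | 0.0037 | 0.0016 | 0.029 |
| 180 | 140 | 520 | 22 | 0.0055 | 0.0023 | 0.035 |
| 220 | 100 | 390 | 18 | 0.0077 | 0.0030 | 0.043 |
| 300 | 55 | 220 | 11 | 0.014 | 0.0053 | 0.070 |
| 400 | 23 | 80 | 6.2 | 0.034 | 0.015 | 0.13 |
| 500 | 8.3 | 33 | 2.7 | 0.093 | 0.035 | 0.29 |

*Table 2: The bounds of Eq. 14, rounded down, and the 95% CL limits for $\eta=0.05$. The limits scale as $1/\eta$.*

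### The efficiency

Write $\eta=\epsilon D$. Here $D$ is the probability that the LSP decays in the accepted range $R_1<R<R_2$. The factor $\epsilon$ contains everything else, including vertex reconstruction, the material veto, forward losses and the response to missing momentum.

An LSP with transverse momentum $q$ decays in this range with probability

$$e^{-R_1/\ell}-e^{-R_2/\ell},\qquad \ell=c\tau\,q/m_\chi .\tag{16}$$

This function has a single maximum, so its minimum over an interval of $q$ lies at an endpoint. Cut $C_1$ gives $q<M_*$. In the ATLAS classes, $C_2$ gives $q+\sqrt{q^2+m_\chi^2}>2T$, that is, $q>T-m_\chi^2/4T$. For CMS we set $R_1=0$ and include the loss at very small $R$ in $\epsilon$.

For $m_\chi=100$ GeV we find:

| Search | $D\ge1/2$ | $D\ge1/4$ |
|---|---|---|
| ATLAS | $3.5<c\tau<36$ mm | $1.8<c\tau<88$ mm |
| CMS | $c\tau<2.4$ mm | $c\tau<6$ mm |

The CMS search is designed for $c\tau\gtrsim0.1$ mm.

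Our reference value $\eta=0.05$ corresponds to $\epsilon=0.1$ and $D=1/2$. It is an assumption. As a guide, CMS excludes 1.8 TeV gluinos with a 100 GeV mass splitting for $c\tau$ between 1 and 100 mm [11]. The cross section is 2.9 fb, so about ten events must be selected from 400 pairs. That is at least 1.2% per long lived particle, even with the loss from the missing momentum cut included, a loss that we have accounted for separately. This figure refers to light quark vertices, and it does not prove a bound for $b\bar b$ vertices.

### Comparison with earlier results

At 180 GeV, adding the two lepton limits gives $P<0.008$. The Tevatron value 0.037 in [4] was obtained by counting $4P\sigma{\cal L}$ mixed pairs. With $P$ summed over $e$ and $\mu$, as it is defined there and in Eq. 4, the number is $2P\sigma{\cal L}$, and the $5\sigma$ reach becomes 0.075. The equivalent 95% CL sensitivity is 0.025. Our limit is three times lower in total, and ten times lower for a muon signal.

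The larger gain comes from the last column of Table 2. For $f\ge2/3$ and $m=180$ GeV it gives

$$B_c<0.053,\qquad\text{and hence}\qquad P<0.053\,B_l .\tag{17}$$

Whatever limit the dilepton searches set on $B_l$, the resulting limit on $P$ is thus strengthened by a factor of about 19. The factor is about 23 at 130 GeV, 9 at 300 GeV and 2 at 500 GeV. At 180 GeV there is an improvement as soon as $\eta>0.3\%$.

## 3 Calculation of the LSP lifetime and the limits in the model of $m_\nu$

We now check that the model gives lifetimes in the range just found. The three body width is known [15], and we give a short derivation for a bino LSP, neglecting sbottom mixing.

Exchange of $\tilde\nu$, $\tilde b_L$ and $\tilde b_R$ gives the amplitude $\sum_kc_kO_k$, with

$$c_k=\sqrt2\,g'\lambda'_{i33}Y_k/m_k^2,\qquad Y_k=(-\tfrac12,\tfrac16,\tfrac13).$$

In two component notation $O_1=(\chi\nu)(b\,b^c)$, and $O_2$, $O_3$ are its cyclic permutations. The spin sums are $|O_k|^2=m_\chi^4x_k(1-x_k)$, where $x_k$ are the scaled final state energies. The identity $O_1+O_2+O_3=0$ fixes the interference terms, so that

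$$\sum|{\cal M}|^2=m_\chi^4\sum_{\rm cyclic}(c_1-c_2)(c_1-c_3)\,x_1(1-x_1).$$

The phase space is $m_\chi\,dx_1dx_2/256\pi^3$, and each $x_k(1-x_k)$ integrates to $1/12$. We average over the LSP spin and sum over colours, flavours and the conjugate final state. With $\Lambda^2=\sum_i|\lambda'_{i33}|^2$, the result is

$$\Gamma=\frac{g'^2\Lambda^2m_\chi^5}{1024\pi^3}\sum_{k<l}\Big(\frac{Y_k}{m_k^2}-\frac{Y_l}{m_l^2}\Big)^2 .\tag{18}$$

The same couplings contribute $K\lambda'_{i33}\lambda'_{j33}$ to the neutrino mass matrix, where [6]

$$K=\frac{3m_b^2(A_b-\mu\tan\beta)}{8\pi^2m_{\tilde b}^2}.\tag{19}$$

Barring cancellations against the other terms, $|K|\Lambda^2$ lies roughly between the solar and atmospheric scales, 0.009 and 0.05 eV. We use this range, with a running mass $m_b=3$ GeV, to estimate the lifetimes.

**The gaugino like model** (set A of [4]) has $m=180$ GeV, $m_\chi=100$ GeV, $m_{\tilde b}=400$ GeV and $m_{\tilde\nu}\simeq350$ GeV. Equation 18 gives

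$$c\tau=7.5\ {\rm mm}\times(10^{-4}/\Lambda)^2 .$$

Here $|K|=4.1$ MeV, so $c\tau\simeq6$–$34$ mm. The coupling $\lambda'_{233}=8.6\times10^{-5}$ quoted in [4] falls within the corresponding range of $\Lambda$. Including the 14% of two body LSP decays quoted there, we get $c\tau\simeq5$–$30$ mm. This lies inside the ATLAS window with $D\ge1/2$.

The BRs given in [4] are 50% for the loop decay, 34% for the four body decay and hence 16% for the RPV decays. Thus $B_c=0.50\times0.86=0.43$. Ignoring the four body decays altogether, $f\ge0.59$ and $B_cf\ge0.25$. By Eq. 15, the model is excluded if

$$\eta>0.7\%,$$

for which $\epsilon>1.4\%$ is sufficient.

CMS provides an independent test. Most solutions of this model have $B_\mu\ge0.06$ [4], so $P_\mu\ge0.025$. They are excluded if the CMS efficiency satisfies $\eta>0.45\%$.

**The mixed model** (set B of [4]) has $m=130$ GeV, a loop decay BR of 85% and a four body BR of 6.5%. Its LSP is lighter than the $W$. Taking $m_\chi\simeq70$ GeV and treating the LSP as a bino, we estimate $c\tau\simeq41\ {\rm mm}\times(10^{-4}/\Lambda)^2$. With $|K|=1.1$ MeV this gives $c\tau\simeq9$–$50$ mm. For this LSP mass, Eq. 16 gives $D\ge1/4$ between 1.2 and 60 mm. Since $B_cf\ge0.79$, the model is excluded if

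$$\eta>0.18\%,$$

for which $\epsilon>0.8\%$ is sufficient.

The ATLAS exclusions do not depend on the lepton flavour of the $\lambda'_{i33}$ couplings. They therefore also cover solutions dominated by $\tilde t_1\to b\tau$, for which $P$ is small and the single lepton signal of [4] is unobservable.

## 4 Conclusion

We have converted the ATLAS and CMS displaced vertex data into limits on top squark pairs with competing R-parity violating and conserving decays. The limits in Eq. 15 follow from closed-form acceptances and tabulated total cross sections. Apart from the efficiency $\eta$, they depend only on the top squark mass.

For $\eta=5\%$ they go below the Tevatron sensitivity to $P$ and extend to 500 GeV. They strengthen the indirect LHC bound on $P$ by about a factor of 20 at the masses for which the signal was proposed. They also restrict the loop decay when $P$ is arbitrarily small. Both benchmark models of [4] are excluded if $\eta$ exceeds 0.7%.

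Two limitations remain. First, $\eta$ has not been derived, and a detector simulation of $\chi\to\nu b\bar b$ is needed to fix it. Second, the method gives no limit when the LSP decays promptly. This is expected for LSP masses of several hundred GeV, such as those studied in [6], where a dedicated single lepton search would still be needed.
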